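\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bf}{\mathcal{B}_{\mathrm{fin}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fill}{fill}

\begin{document}
\title{The topological dimension of the non-escaping part of the Julia set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evdoridou and Sixsmith proved that, for a disjoint-type entire function of finite order, the Julia points that are not fast escaping form, together with infinity, a totally separated set. We show that this set is homeomorphic to the irrationals. We also show that for every disjoint-type function, of any order, the non-escaping Julia points together with infinity form a zero-dimensional set. More generally, for functions whose singular values lie in attracting or parabolic basins, or escape in a controlled way, these conclusions hold exactly when there is no bounded periodic Fatou component. Finally, we determine when the escaping set of a finite-order function with finitely many singular values, all escaping, is a spider's web. This answers two questions of Rempe.
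\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be a transcendental entire function, with Fatou set $F(f)$ and Julia set $J(f)$; for background see \cite{Ber,Mil}. The \emph{escaping set} $I(f)$ consists of the points whose orbits tend to infinity. Writing $M(r):=\max_{|z|=r}|f(z)|$, the \emph{fast escaping set} is
\[
A(f):=\{z:\text{for some }\ell,\ |f^{n+\ell}(z)|\ge M^n(R)\text{ for all }n\ge0\},
\]
where $R$ is any sufficiently large number \cite{RS}.

For $e^z+a$ with $a<-1$, the Julia set is a \emph{Cantor bouquet}, a union of disjoint arcs running from finite endpoints to infinity. Mayer \cite{May} found that the set of endpoints is totally separated, yet becomes connected when infinity is added. The escaping endpoints alone have the same property \cite{AR}. In contrast, the non-escaping endpoints remain totally separated after infinity is added \cite{ER}; this phenomenon was first seen for Fatou's function in \cite{Evd}. Our aim is to find out which functions behave in this second way, and to strengthen the conclusion.

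We need some definitions. A space is \emph{totally separated} if any two of its points are separated by a clopen set. It is \emph{zero-dimensional} if it has a basis of clopen sets, which is a strictly stronger property. A connected set $E\subset\C$ is a \emph{spider's web} if $\C$ is an increasing union of bounded simply connected domains with boundaries in $E$.

Let $S(f)$ be the closure of the set of critical and finite asymptotic values of $f$. The \emph{Eremenko--Lyubich class} $\B$ consists of the functions for which $S(f)$ is bounded; for these, $I(f)\subset J(f)$ \cite{EL}. We write $\Bf$ for the class of finite compositions of finite-order functions in $\B$. A function $f\in\B$ is \emph{hyperbolic} if all singular values lie in attracting basins, and of \emph{disjoint type} if moreover $F(f)$ is connected.

Our starting point is a result of Evdoridou and Sixsmith \cite[Theorems 1.1 and 1.5]{ES}. In its setting, $J(f)$ is a Cantor bouquet and $J(f)\setminus A(f)$ is the set of \emph{meandering} endpoints.

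\begin{thmx}\label{A}
If $f\in\Bf$ is of disjoint type, then $(J(f)\setminus A(f))\cup\{\infty\}$ is totally separated, and $F(f)\cup A(f)$ is a spider's web.
\end{thmx}

The same authors treated some functions of infinite order, under geometric conditions on the tracts. Later, Lipham \cite{Lip} showed that $(J(f)\setminus A(f))\cup\{\infty\}$ is homeomorphic to the irrationals when $f$ is an exponential map with an attracting or parabolic cycle. Our first result needs no assumption on order or tracts.

\begin{theorem}\label{disjoint}
If $f$ is of disjoint type, then $(J(f)\setminus I(f))\cup\{\infty\}$ is zero-dimensional, and $F(f)\cup I(f)$ is a spider's web. If also $f\in\Bf$, then $(J(f)\setminus A(f))\cup\{\infty\}$ is homeomorphic to the irrationals.
\end{theorem}

The first part applies even when $J(f)$ contains no arcs. The second part can fail for functions of infinite order; see Section~\ref{examples}.

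It was pointed out in \cite{ES} that Theorem~\ref{A} does not extend to all hyperbolic functions, since these can have bounded immediate basins. We show that this is the only obstruction, in a class much larger than that of hyperbolic functions. Call a singular value $v$ \emph{tame} if it is isolated in $S(f)$, is not an asymptotic value, and the local degrees of $f$ at the preimages of $v$ are bounded.

\begin{theorem}\label{main}
Let $f\in\B$, and suppose that
\begin{itemize}
\item[(H)] each singular value lies in an attracting or parabolic basin, or is tame and escaping.
\end{itemize}
If there is an escaping singular value, suppose also that $f\in\Bf$. Then the following are equivalent.
\begin{enumerate}[(a)]
\item No periodic Fatou component of $f$ is bounded.
\item $J(f)\setminus I(f)$ contains no non-trivial continuum.
\item $(J(f)\setminus I(f))\cup\{\infty\}$ is totally separated.
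\item $(J(f)\setminus I(f))\cup\{\infty\}$ is zero-dimensional.
\end{enumerate}
These conditions imply that $F(f)\cup I(f)$ is a spider's web. If $f\in\Bf$ and every escaping singular value lies in $A(f)$, then they imply that $F(f)\cup A(f)$ is a spider's web, and they are equivalent to the following.
\begin{enumerate}
\item[(e)] $(J(f)\setminus A(f))\cup\{\infty\}$ is homeomorphic to the irrationals.
\end{enumerate}
\end{theorem}

For example, the complement of $A(\cosh)$ in the Riemann sphere is homeomorphic to the irrationals. For $f\in\Bf$, the escaping endpoints together with infinity form a connected set \cite[Theorem 1.9]{AR}, so the contrast described above persists. We obtain no classification when a singular value lies in $J(f)\setminus I(f)$.

Rempe \cite{Rem} deduced from Theorem~\ref{A} that $A(\cosh)$ is a spider's web. His proof covers finite-order functions with finitely many singular values, all tame and fast escaping, provided that the postcritical set satisfies a separation condition and that no two dynamic rays land together. He asked whether the last assumption can be dropped \cite[Question 4.3]{Rem}. Theorem~\ref{main} shows that both can. He also asked when $A(f)$, or $I(f)$, is a spider's web if no bound on local degrees is assumed \cite[Question 4.4]{Rem}. The answer is as follows.

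Suppose that $S(f)$ is finite, and fix $\epsilon>0$ so that distinct singular values are at least $2\epsilon$ apart. We say that $f$ has \emph{moderate criticality} if there is $\ell$ such that, for all large $r$ and all $v\in S(f)$, every component of $\{z:|f(z)-v|<\epsilon\}$ that meets $\{|z|\le r\}$ is mapped by $f$ with degree at most $\exp^\ell(r)$. In particular, $f$ then has no asymptotic values.

\begin{theorem}\label{web}
Let $f\in\Bf$ have finitely many singular values, all in $I(f)$ (respectively, $A(f)$). Then $I(f)$ (respectively, $A(f)$) is a spider's web if and only if $f$ has moderate criticality.
\end{theorem}

That asymptotic values are an obstruction is due to Sixsmith \cite[Theorem 1.4]{Six}. We give an example without asymptotic values in which the condition fails.

Like \cite{ES}, we follow the approach of \cite{Evd,ER}: we consider the points that either escape at a prescribed rate or land on a given closed set, and show that every long curve contains such a point. The difference is that we measure curves by the change in $\log z$ along them, and allow their images to return to a bounded region. This removes the need for a conjugacy and for control of the shape of the tracts.

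\subsection*{Structure}
Section~\ref{prelim} collects preliminary results, and Section~\ref{separation} contains the separation argument. In Section~\ref{basins} we study pullbacks and immediate basins. Theorems~\ref{disjoint} and~\ref{main} are proved in Section~\ref{proofs}, and Theorem~\ref{web} in Section~\ref{webs}. Section~\ref{examples} gives two examples.

\subsection*{Notation}
We put $D_r:=\{|z|<r\}$ and $\D:=D_1$. If $B$ is a disc, then $2B$ is the concentric disc of twice the radius. For a curve $\gamma$ that avoids $0$, we let $\la\gamma\ra$ be the modulus of the increment of $\log z$ along $\gamma$. If $f\in\Bf$, then $q$ denotes the number of finite-order factors of $f$; otherwise $q:=1$.

\section{Preliminary results}\label{prelim}
\subsection{Distortion and expansion}
Hyperbolic metrics have curvature $-1$.

\begin{lemma}\label{koebe}
Let $V\subset\C$ be a simply connected domain, and let $a\in\C\setminus V$.
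\begin{enumerate}[(a)]
\item The metric $|dz|/|z-a|$ is at most twice the hyperbolic metric of $V$.
\item Let $B$ be a disc, and let $g:V\to2B$ be proper of degree $d$, with no critical value except possibly the centre of $B$. Then the values of a branch of $\log(z-a)$ on $g^{-1}(B)$ differ by at most $4\log(4d)$. Moreover, $\diam g^{-1}(B)\le2(4d)^4\dist(z,\partial V)$ for $z\in g^{-1}(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Koebe's quarter theorem. In suitable coordinates, $g$ is the map $\zeta\mapsto\zeta^d$ of $\D$, and $g^{-1}(B)$ is $\{|\zeta|<2^{-1/d}\}$, a hyperbolic disc of radius at most $\log(4d)$. This gives the first claim in (b). For the second, take $a$ to be a point of $\partial V$ nearest to $z$.
\end{proof}

Recall that if $2B$ contains no singular value of $f$ other than its centre, then every component $V$ of $f^{-1}(2B)$ is simply connected. Either $f:V\to 2B$ is as in (b), or $f|_V$ is a universal covering of the punctured disc and the centre is an asymptotic value.

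Put $\eta(t):=12\log(1+t)$. The next lemma is a form of \cite[Lemma 1]{EL}.

\begin{lemma}\label{expand}
Let $f\in\B$. If $\rho_1$ is large enough, and $|f|\ge\rho_1$ on a curve $\gamma$, then
\[
\la\gamma\ra\le\tfrac1{10}\la f\circ\gamma\ra\quad\text{and}\quad\la\gamma\ra\le\eta^q(\la f\circ\gamma\ra).
\]
\end{lemma}
\begin{proof}
Suppose that $S(f)\cup\{f(0)\}\subset D_{\rho_0}$. Each component of $\{|f|>\rho_0\}$ is the image of $\{\re\omega>\log\rho_0\}$ under a univalent map $h$ with $f\circ h=\exp$ \cite{EL}. Since $h$ omits $0$, Koebe's theorem gives $|h'(\omega)/h(\omega)|\le4/(\re\omega-\log\rho_0)$.

Let $\omega,\omega'$ be the endpoints of $h^{-1}\circ\gamma$, so that $t:=|\omega-\omega'|=\la f\circ\gamma\ra$. Integrating along $[\omega,\omega']$ gives the first inequality. Integrating along the polygon through $\omega,\omega+t,\omega'+t,\omega'$ gives
\[
\la\gamma\ra\le8\log(1+t)+4t/(1+t)\le\eta(t).
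\]
For a composition, all intermediate values are large when $|f|$ is large, so we can apply this to each factor.
\end{proof}

We fix such a number $\rho_1$. Put $E(t):=e^{t/96}-1$. Then $\eta(E(t))=t/8$, and so
\begin{equation}\label{etaE}
\eta^q(E^q(t))\le t/8.
\end{equation}
If $f\in\Bf$, then $M(r)\le\mu^q(r)$ for large $r$, where $\mu(r)=\exp(r^p)$ for some $p\ge1$. In particular $M(r)\le\exp^{2q}(r)$. For large $r$, the inequality $t\ge r^{p+1}$ implies $E(t)\ge\mu(r)^{p+1}$. Hence, given $\ell$ and a large $r$, every sufficiently large $t$ satisfies
\begin{equation}\label{tower}
E^{qn}(t)\ge\exp^\ell(M^n(r)),\quad\text{for }n\ge0.
\end{equation}

Let $\Fill(G)$ denote the union of $G$ with its bounded complementary components. The following is well known; compare \cite{RS}.

\begin{lemma}\label{fill}
Let $f\in\B$, let $G$ be a bounded domain that meets $J(f)$, and put $G_n:=\Fill(f^n(G))$. Then $\partial G_n\subset f^n(\partial G)$. For each large $R$ there is $c$ such that
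\[
D_{M^{n-c}(R)}\subset G_n\subset D_{M^n(R)},\quad\text{for }n\ge c.
\]
\end{lemma}
\begin{proof}
Only the first inclusion in the display needs proof. Lift the circle $|w|=M(r)$, starting from a point of maximum modulus on $|z|=r$. For large $r$, the lift stays in $D_{2r}$, by Lemma~\ref{expand}. Also $M(2r)\ge4M(r)$ for large $r$. Hence $\Fill(f(D_{4r}))\supset D_{4M(r)}$. By the blowing-up property of the Julia set, $G_c\supset D_{4R}$ for some $c$. Since $f(G_n)\subset G_{n+1}$, the claim follows by induction.
\end{proof}

\subsection{Other results}
We use the following consequence of \cite[Theorem 1.2]{RRRS} and \cite[Theorem 1.2]{RRS}.

\begin{thmx}\label{rays}
If $f\in\Bf$, then each point of $I(f)$ is joined to infinity by a curve in $I(f)$, and each point of $A(f)$ is joined to infinity by a curve in $A(f)$.
\end{thmx}

In the next lemma, note that a connected finite union of locally connected continua is locally connected.

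\begin{lemma}\label{chain}
Suppose that $K\subset\C$ and that $K\cup\{\infty\}$ is a non-trivial locally connected continuum. Let $R>0$, and for each $w\in\C$ let $B_w$ be a disc centred at $w$. Then there are $N$ and a finite set $W\subset\C$ with the following property. For every component $\Omega$ of $\C\setminus K$, the set $\Omega\cap\ol D_R$ is covered by at most $N$ subdomains of $\Omega$, whose union is connected, and each of which lies in some $B_w$ with $w\in W$.
\end{lemma}
\begin{proof}
Each $\Omega$ is simply connected with locally connected boundary, and only finitely many have spherical diameter above any given positive number \cite[Theorem VI.4.4]{Why}. So all but finitely many of those that meet $\ol D_R$ lie in a single disc of some finite cover of $\ol D_R$.

For each remaining $\Omega$, a Riemann map $\psi:\D\to\Omega$ extends continuously to $\ol\D$. The union $L$ of the segments $[0,\zeta]$, for $\zeta\in\psi^{-1}(\ol D_R)$, is compact and avoids $\psi^{-1}(\infty)$. Cover $L$ by finitely many discs $\Delta$, centred at points $\zeta\in L$, such that $\psi(\Delta\cap\D)\subset B_{\psi(\zeta)}$. Each $\Delta$ meets the connected set $L\cap\D$, so the domains $\psi(\Delta\cap\D)$ are as required.
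\end{proof}

\section{Separating points from infinity}\label{separation}
In this section $f\in\B$, and $K\ne\C$ is a finite union of closed discs and curves to infinity, such that $S(f)\subset K$ and $K\cup\{\infty\}$ is connected. Then $f$ maps each component of $f^{-1}(\C\setminus K)$ conformally onto a component of $\C\setminus K$. We assume one of the following.
\begin{itemize}
\item[(U)] Every singular value that is not in the interior of $K$ is tame.
\item[(M)] $f\in\Bf$, the set $S(f)$ is finite, and $f$ has moderate criticality.
\end{itemize}

\begin{proposition}\label{sep}
For each sufficiently large $r_0$, there are $d_0>0$ and an open set $O$ with the following properties.
\begin{enumerate}[(a)]
\item $\C\setminus O\subset I(f)\cup\bigcup_{n\ge0}f^{-n}(K)$. If $f\in\Bf$, then $I(f)$ can be replaced here by $A(f)$.
\item In case (U), $\la\gamma\ra<d_0$ for every curve $\gamma\subset O\setminus D_{r_0}$. In case (M), this holds for every such curve that starts on $\partial D_{r_0}$.
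\end{enumerate}
\end{proposition}

We need two lemmas. Both hold for every sufficiently large $\rho\ge\rho_1$, which we then fix. The first limits spiralling.

\begin{lemma}\label{spiral}
If $r$ is large, and a curve $\beta$ avoids $D_\rho\cup f^{-1}(K)$ and has both endpoints in $\ol D_r$, then $\la\beta\ra\le M(r)$.
\end{lemma}
\begin{proof}
For a curve $\delta$ to infinity that avoids $0$, let $\theta_\delta(r)$ be the supremum of $\la\delta'\ra$ over its subcurves $\delta'$ with endpoints in $\ol D_r$. Suppose that $\delta$ starts in $\ol D_\rho$, and that $\beta$ is any curve that avoids $D_\rho\cup\delta$ and has endpoints in $\ol D_r$. We claim that
\begin{equation}\label{compare}
\la\beta\ra\le2\theta_\delta(r)+2\pi.
\end{equation}
Let $\omega,\omega'$ be the endpoints of a logarithm of $\beta$, with $\im\omega\le\im\omega'$. Their real parts differ by at most $\log(r/\rho)\le\theta_\delta(r)$. If $\im(\omega'-\omega)>\theta_\delta(r)+2\pi$, then some logarithm $\tilde\delta$ of $\delta$ has all its points of real part at most $\log r$ at heights strictly between $\im\omega$ and $\im\omega'$. Extend the logarithm of $\beta$ vertically downwards from $\omega$ and upwards from $\omega'$. The resulting curve avoids $\tilde\delta$, has bounded real parts, and lies in $\{\re z\ge\log\rho\}$. But $\tilde\delta$ runs from $\{\re z\le\log\rho\}$ to arbitrarily large real parts. This is impossible, so \eqref{compare} holds.

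Now let $\delta_0,\delta_1,\delta_2$ be lifts under $f$ of, respectively, the ray $[2\rho_1,\infty)$, the circle $\partial D_{\rho_1}$ traversed infinitely often, and a curve to infinity in $K\setminus D_{2\rho_1}$. All three tend to infinity, and $\delta_1$ is disjoint from the other two. Take $\rho$ so large that they start in $D_\rho$, and discard the parts of $\delta_1$ and $\delta_2$ that precede their last points in $\ol D_\rho$.

By Lemma~\ref{expand}, $\theta_{\delta_0}(r)\le\log M(r)$. Apply \eqref{compare} in turn to the pairs $(\delta_0,\delta_1)$, $(\delta_1,\delta_2)$ and $(\delta_2,\beta)$. This gives $\la\beta\ra\le8\log M(r)+14\pi\le M(r)$.
\end{proof}

The second lemma deals with returns to the bounded region.

\begin{lemma}\label{core}
Suppose that a curve $\gamma$ avoids $D_\rho$, and that $f\circ\gamma$ avoids $K$ and has both endpoints in $\ol D_\rho$. In case (U), $\la\gamma\ra\le\Lambda$. In case (M), $\la\gamma\ra\le\exp^{\ell_0}(r)$ if $r$ is large and $\gamma$ starts in $\ol D_r$. The constants $\Lambda$ and $\ell_0$ are independent of $\gamma$ and $r$.
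\end{lemma}
\begin{proof}
Fix $b\notin K$ and two distinct preimages $a_1,a_2$ of $b$, and take $\rho\ge2\max|a_j|$. Choose small discs $B_w$ as follows. If $w$ is interior to $K$, then $B_w\subset K$. If $w\notin K$, then $2B_w\cap K=\emptyset$. If $w\in\partial K$, then $2B_w\cap(S(f)\cup\{b\})\subset\{w\}$. Apply Lemma~\ref{chain} with $R=\rho$.

Let $U$ be the component of $f^{-1}(\C\setminus K)$ containing $\gamma$. Since $f|_U$ is injective, $U$ omits some $a\in\{a_1,a_2\}$. Let $L$ be a branch of $\log(z-a)$ on $U$. As $|a/z|\le1/2$ on $\gamma$, the number $\la\gamma\ra$ exceeds the modulus of the increment of $L$ along $\gamma$ by at most $2$.

The endpoints of $\gamma$ lie in a connected union of at most $N$ domains $U_i\subset U$, each mapped by $f$ into some $B_w$ with $w\in W$. Let $V_i$ be the component of $f^{-1}(2B_w)$ containing $U_i$, and let $m_i$ be the degree of $f$ on $V_i$. Then $a\notin V_i$, because either $V_i\subset U$ or $b\notin2B_w$. By Lemma~\ref{koebe}(b),
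\[
\la\gamma\ra\le2+\sum_i4\log(4m_i).
\]
In case (U) the degrees are bounded, and we are done.

In case (M), order the $U_i$ so that the first contains the initial point of $\gamma$ and each later one meets an earlier one. If $U_i$ meets $\ol D_s$, where $s$ is large, then $m_i\le\exp^\ell(s)$ by moderate criticality. Hence $U_i\subset D_{\exp^{\ell+1}(s)}$, by Lemma~\ref{koebe}(b). Using this at most $N$ times gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sep}]
In case (U), put $\Lambda(r):=\Lambda$. In case (M), put $\Lambda(r):=\exp^{\ell_0}(r\exp(M^2(r)))$. We choose increasing sequences $(r_n)$ and $(d_n)$, tending to infinity, such that
\begin{equation}\label{seq}
d_{n+1}=E^q(d_n),\qquad M(r_n)\le d_n,\qquad2\Lambda(r_n)<d_n.
\end{equation}
If $f\in\Bf$, we take $r_n:=M^n(r_0)$ and obtain $d_0$ from \eqref{tower}. Otherwise we are in case (U). We then take $d_0:=M(r_0)$ and define $r_n$ by $M(r_n)=d_n$. Set
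\[
O:=\bigcup_{n\ge0}\{z:|f^n(z)|<r_n,\text{ and }f^j(z)\notin K\text{ for }0\le j\le n+1\}.
\]
This set is open, and (a) holds.

Suppose that a curve $\gamma_0$ violates (b). We construct curves $\gamma_n$ such that $\gamma_{n+1}$ is a subcurve of $f\circ\gamma_n$, the curve $\gamma_n$ avoids $D_{r_n}$, and $\la\gamma_n\ra\ge d_n$. In case (M), $\gamma_n$ will also start on $\partial D_{r_n}$. By compactness, some $z\in\gamma_0$ then has $|f^n(z)|\ge r_n$ for all $n$, which contradicts $\gamma_0\subset O$.

Suppose that $\gamma_n$ has been constructed, and put $\beta:=f\circ\gamma_n$ and $r:=r_{n+1}$. Each point of $\gamma_n$ equals $f^n(z)$ for some $z\in O$ with $|f^j(z)|\ge r_j$ for $j\le n$. By the definition of $O$, it follows that $\beta$ avoids $K\cup f^{-1}(K)$.

If $\beta$ does not meet $\ol D_r$, then $\la\beta\ra\ge d_{n+1}$, by Lemma~\ref{expand} and \eqref{etaE}, and we take $\gamma_{n+1}:=\beta$. Otherwise, let $\beta_-$ be the part of $\beta$ up to its first point in $\ol D_r$, and let $\beta_+$ be the part from its last such point onwards. In case (M), $\beta$ starts in $\ol D_r$, so $\beta_-$ is trivial.

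If the remaining middle part of $\beta$ meets $\ol D_\rho$, then we cut it again, at its first and last points in $\ol D_\rho$. So the middle part consists of at most two curves to which Lemma~\ref{spiral} applies, and at most one curve whose lift in $\gamma_n$ is covered by Lemma~\ref{core}. In case (M), this lift starts at a point of modulus at most $r_n\exp(M^2(r_n))$, by Lemmas~\ref{expand} and~\ref{spiral}. In either case we obtain
\[
d_n\le\la\gamma_n\ra\le\Lambda(r_n)+2\eta^q(M(r))+\eta^q(\la\beta_-\ra)+\eta^q(\la\beta_+\ra).
\]
If $\la\beta_-\ra$ and $\la\beta_+\ra$ were both at most $d_{n+1}$, then the right-hand side would be less than $d_n/2+4d_n/8=d_n$, by \eqref{etaE} and \eqref{seq}. So one of $\beta_-$ and $\beta_+$ can be taken as $\gamma_{n+1}$. In case (M) it is $\beta_+$, which starts on $\partial D_r$.
\end{proof}

\section{Pullbacks and immediate basins}\label{basins}
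In this section $f\in\B$ satisfies (H). Let $\A$ be the union of the attracting and parabolic basins, and let $P$ be the closure of the union of the singular orbits. The set $S(f)\cap J(f)$ is finite and $S(f)\cap F(f)$ is compact, so there are finitely many attracting and parabolic cycles. Passing to an iterate preserves (H), $\A$ and $P$. So we assume that these cycles are fixed points, and that the parabolic ones have multiplier $1$.

For each parabolic point $p$, choose a disc $N_p$ around $p$ on which $f$ is injective, and let $g_p$ be the inverse of $f|_{N_p}$. By the flower theorem \cite[\S10]{Mil}, we can choose closed attracting petals in $N_p$, one for each attracting direction, with the following properties. Each petal $\Pi$ is a closed Jordan domain in $\A\cup\{p\}$, and $f(\Pi)\subset\operatorname{int}\Pi\cup\{p\}$. Every orbit in the basin of $p$ enters a petal. The iterates of $g_p$ converge to $p$ uniformly on the set of points near $p$ that lie in no petal.

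Let $P^*$ be the union of all the petals, the escaping singular orbits, and a finite union $Q\subset\A$ of closed discs. We choose $Q$ so that $P\cap F(f)$, which includes the attracting fixed points, lies in the interior of $P^*$. Then $P^*$ is closed and contains $P$.

\begin{lemma}\label{shrink}
Each $w\in\C$ is the centre of a disc $B_w$ with the following property. Suppose that $R>0$, that $n_k\to\infty$, and that $\alpha_k$ are curves which meet $\ol D_R\cap(J(f)\cup\A)$ and satisfy $f^{n_k}(\alpha_k)\subset B_w\setminus P^*$. Then $\diam\alpha_k\to0$.
\end{lemma}
\begin{proof}
If $w$ is interior to $P^*$, take $B_w\subset P^*$. For other $w$, we specify $B_w$ below, and suppose that the conclusion fails. Passing to a subsequence and to subcurves, we can assume that $\diam\alpha_k=\varepsilon>0$, and that $\alpha_k$ contains a point $z_k\in J(f)\cup\A$ with $z_k\to z_*$. The set $J(f)\cup\A$ is closed. Orbits in $\A$ eventually stay in $P^*$, locally uniformly. Hence $z_*\in J(f)$.

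It is enough to find a disc $B$ and, along a subsequence, times $m_k\to\infty$ with the following properties: $f^{m_k}(\alpha_k)\subset B$, and the component $V_k$ of $f^{-m_k}(2B)$ containing $\alpha_k$ is mapped as in Lemma~\ref{koebe}(b), with bounded degree. Indeed, $V_k$ then contains a disc of fixed radius around $z_k$. So the functions $f^{m_k}$ are uniformly bounded near $z_*$, contrary to the blowing-up property.

Suppose first that $w$ is not a parabolic point. Then either $w\notin P$, or $w$ is an escaping point that is isolated in $P$. Choose $B=B_w$ with $2B\cap P\subset\{w\}$, and put $m_k=n_k$. No iterate of $f$ has an asymptotic value in $J(f)$. An orbit that lands on an escaping point passes through each of the finitely many tame values in $J(f)$ at most once. So the degrees are bounded, as required.

Now let $w=p$ be parabolic. Choose a disc $B$ centred at $p$ so that $2B\subset f(N_p)$, and so that $2B$ avoids $S(f)$, $f(Q)$, the escaping singular orbits, and the petals at other parabolic points. Any point of $P$ that maps into $2B$ then lies in a petal at $p$, and so in $g_p(2B)$. Thus every other component of $f^{-1}(2B)$ is disjoint from $P$, and all its further pullbacks are conformal. Choose $B_p$ so small that, on $B_p\setminus P^*$, the iterates $g_p^j$, $j\ge0$, take values in $B$ and converge uniformly to $p$.

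Let $j_k\le n_k$ be maximal such that $f^{n_k-j}=g_p^j\circ f^{n_k}$ on $\alpha_k$ for all $j\le j_k$. Put $m_k:=n_k-j_k$. Then $f^{m_k}(\alpha_k)\subset B$, and $f^{m_k}:V_k\to2B$ is conformal. If $(m_k)$ is unbounded, we are done. Otherwise, along a subsequence, $m_k=m$ and $j_k\to\infty$, so $f^m(\alpha_k)\to p$. Then $f^m$ is constant on a Hausdorff limit of the $\alpha_k$, which is a continuum of diameter $\varepsilon$. This is impossible.
\end{proof}

The next result is known for hyperbolic functions \cite[Theorem 1.10]{BFR} and for strongly geometrically finite functions \cite{ARS}; see \cite{PS} for related results with escaping critical values. Those proofs use expanding metrics. We give an argument that covers all cases of (H).

\begin{proposition}\label{access}
If no periodic component of $\A$ is bounded, then every component of $\A$ contains a curve to infinity.
\end{proposition}
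\begin{proof}
We use the following fact \cite[Propositions 2.8 and 2.9]{BFR}. If $\Delta$ is a simply connected domain, $\Delta\cap S(f)$ is compact, and $U$ is a component of $f^{-1}(\Delta)$, then either $f:U\to\Delta$ is proper or $U$ contains a curve to infinity. This applies to components $\Delta$ of $\A$. In the proper case, the tail of a curve to infinity in $\Delta$ lifts to a curve to infinity in $U$. So it suffices to show that an invariant component $U$ of $\A$, on which $f$ is proper, is bounded.

Let $T_0\subset U$ be a small disc around the attracting fixed point, or the interior of the petal in $U$. The open sets $T_n:=U\cap f^{-n}(T_0)$ increase to $U$. Each $T_n$ lies in the union of a compact subset of $U$ and finitely many subdomains of $U$ of arbitrarily small diameter. In the attracting case this is clear from properness. In the parabolic case, the subdomains are the finitely many preimages in $U$ of a small tip of the petal; note that the parabolic point is not a singular value of $f^n$. Fix $n_0$ so that $T:=T_{n_0}$ contains $P^*\cap U$.

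Let $\|\alpha\|$ denote the diameter of a curve $\alpha$ in the metric $|dz|/\max\{1,|z|\}$. We claim that there are $\varepsilon_0>0$ and $m\ge1$ such that
\begin{equation}\label{halve}
\alpha\subset U,\quad f^m(\alpha)\cap T=\emptyset,\quad\|f^m\circ\alpha\|\le\varepsilon_0\qquad\Longrightarrow\qquad\|\alpha\|\le\varepsilon_0/2.
\end{equation}
Consider any $m$, and any curve $\alpha\subset U$ with $f^m(\alpha)\cap T=\emptyset$. For $j\le m$, the curve $f^j\circ\alpha$ avoids $P^*$; put $s_j:=\|f^j\circ\alpha\|$. Fix a large $R$, and call $j\in\{1,\dots,m\}$ a \emph{return} if $f^j(\alpha)$ meets $\ol D_R$. The following hold, uniformly in $\alpha$ and $m$.
\begin{enumerate}[(i)]
\item If $j$ is not a return and $s_j\le1$, then $s_{j-1}\le s_j/2$.
\item $s_{j-1}\to0$ as $s_j\to0$.
\item There is $\varepsilon_1>0$ such that, for returns $j\le i$ with $s_i\le\varepsilon_1$, we have $s_j\to0$ as $i-j\to\infty$.
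\end{enumerate}
Here (i) follows from Lemma~\ref{expand}, and (iii) from Lemma~\ref{shrink} and a finite cover of $\ol D_R$. For (ii), we can assume that $j$ is a return. Every point not interior to $P^*$ is non-singular or tame. So, for small $s_j$, the curve $f^j\circ\alpha$ lies in one of finitely many discs $B$ such that the components $V$ of $f^{-1}(2B)$ are as in Lemma~\ref{koebe}(b), with bounded degree. The hyperbolic diameter of $f^{j-1}\circ\alpha$ in $V$ therefore tends to $0$ with $s_j$. Since $V$ omits a point that depends only on $B$, Lemma~\ref{koebe}(a) gives (ii).

By (ii) and (iii), there is $\varepsilon_0\le\min\{1,\varepsilon_1\}$ such that $s_{j-1}\le1$ whenever $j\le i$ are returns with $s_i\le\varepsilon_0$. Moreover, in this situation $s_{j-1}\to0$ if $i-j\to\infty$ or if $s_i\to0$. Now suppose that $s_m\le\varepsilon_0$. If there is no return, then $s_0\le2^{-m}\varepsilon_0$. Otherwise, let $j$ and $i$ be the first and last returns. By (i), $s_i\le2^{i-m}\varepsilon_0$ and $s_0\le2^{1-j}s_{j-1}$. If $m$ is large, then one of $j$, $i-j$ and $m-i$ is large, and in each case $s_0$ is small. This proves \eqref{halve}.

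For $z\in U$, let $\nu(z)$ be the least number of curves $\alpha\subset U$, each with $\|\alpha\|\le\varepsilon_0$, whose concatenation joins $z$ to $\ol T$. By the description of the sets $T_n$, the function $\nu$ is bounded on $T_{n_0+m+1}$, say by $C$.

If $z\in U$ and $f^m(z)\notin T$, take an optimal curve for $f^m(z)$ and stop it at its first point in $\ol T$. It avoids $P$, so it lifts under $f^m$ to a curve from $z$ to $T_{n_0+m+1}$. By \eqref{halve}, we can merge the pieces of the lift in pairs. Hence
\[
\nu(z)\le\lceil\nu(f^m(z))/2\rceil+C.
\]
By induction on the time of entry into $T$, we obtain $\nu\le2C+1$ on $U$. Since $T$ is bounded, so is $U$.
\end{proof}

\section{Proofs of Theorems~\ref{disjoint} and~\ref{main}}\label{proofs}
Suppose that $f$ satisfies the hypotheses of Theorem~\ref{main}, and also condition (a). Let $X:=F(f)\cup I(f)$. If $f\in\Bf$ and all escaping singular values lie in $A(f)$, we may instead take $X:=F(f)\cup A(f)$. In both cases $X$ is completely invariant. Put $Y:=\C\setminus X$.

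Cover $S(f)\cap F(f)$ by the interiors of finitely many closed discs in $\A$. By Proposition~\ref{access} and Theorem~\ref{rays}, we can join these discs, and the escaping singular values, to infinity by curves in $X$. This gives a set $K\subset X$ that satisfies (U).

Proposition~\ref{sep} now gives an open set $O\supset Y$. Each component $G$ of $O$ has $\partial G\subset X$, and satisfies
\begin{equation}\label{ratio}
|w|\le e^{d_0}\max\{|z|,r_0\},\quad\text{for }z,w\in\ol G.
\end{equation}
In particular, $G$ is bounded.

\begin{lemma}\label{punct}
Every continuum $Z\subset Y$ is a single point.
\end{lemma}
\begin{proof}
Each $f^n(Z)$ lies in a component of $O$. It also lies in a component of $f^{-1}(\C\setminus K)$, so every iterate of $f$ is injective on $Z$.

Suppose first that some point of $Z$ escapes. By \eqref{ratio}, $f^n\to\infty$ uniformly on $Z$. Replacing $Z$ by an image, we can assume that $|f^n|>\max\{r_0,\rho_1\}$ on $Z$ for all $n\ge0$. Given $z,w\in Z$ and $n$, join $z$ to $w$ by a curve $\gamma$ so close to $Z$ that its first $n$ images satisfy the same bound and lie in $O$. By Lemma~\ref{expand} and Proposition~\ref{sep}, $\la\gamma\ra\le10^{-n}d_0$. Since $n$ is arbitrary, $z=w$.

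Otherwise $Z\subset J(f)\setminus I(f)$, and by \eqref{ratio} there are $R$ and $n_k\to\infty$ with $f^{n_k}(Z)\subset\ol D_R$. This remains true, with a larger $R$, when we pass to an iterate as in Section~\ref{basins}. Suppose that $Z$ is non-trivial. By injectivity, only finitely many of its points are eventually mapped to parabolic fixed points. Passing to a non-trivial subcontinuum, we can assume that there are none.

Join each petal, each disc of $Q$, and each of the finitely many escaping points of $P\cap D_{R+1}$ to infinity by a curve in $F(f)\cup I(f)$. Let $K'$ be the union of these curves with $P^*$ and $\C\setminus D_{R+1}$. Then $K'\cup\{\infty\}$ is a locally connected continuum, and $f^{n_k}(Z)$ lies in a component $\Omega_k$ of $\C\setminus K'$. This component is simply connected and avoids $P$. So a branch of $f^{-n_k}$ on $\Omega_k$ maps $f^{n_k}(Z)$ onto $Z$.

Apply Lemma~\ref{chain} to $K'$, with the discs of Lemma~\ref{shrink}, and pull back by this branch. For each $k$ we obtain a cover of $Z$ by at most $N$ domains that meet $Z$. By Lemma~\ref{shrink}, their diameters tend to $0$ as $k\to\infty$. Since $Z$ is connected, $\diam Z=0$, a contradiction.
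\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications (e)$\Rightarrow$(d)$\Rightarrow$(c)$\Rightarrow$(b) are clear. The boundary of a bounded periodic Fatou component consists of Julia points with bounded orbits, and contains a non-trivial continuum. Hence (b)$\Rightarrow$(a).

Now assume (a), and use the notation above. Fix $z\in Y$. Let $\mathcal N$ be the family of bounded open neighbourhoods of $z$ with boundary in $X$. It is non-empty and closed under finite intersections. Put $Z:=\bigcap_{V\in\mathcal N}\ol V$.

The compact set $Z$ is connected. Indeed, suppose that it is covered by disjoint open sets $W_1\ni z$ and $W_2$. By compactness, $\ol V\subset W_1\cup W_2$ for some $V\in\mathcal N$. Then $V\cap W_1\in\mathcal N$, so $Z$ avoids $W_2$. Also $Z\subset J(f)$, since we can remove any closed disc in $F(f)$ from a member of $\mathcal N$.

If $G$ is the component of $O$ containing $f^n(z)$, and $V\in\mathcal N$, then $V\cap f^{-n}(G)\in\mathcal N$. Hence $f^n(Z)\subset\ol G$. By \eqref{ratio}, if some point of $Z$ lies in $I(f)$, then so does $z$. The same holds for $A(f)$, since $M(r)/r\to\infty$. Therefore $Z\subset Y$, and so $Z=\{z\}$ by Lemma~\ref{punct}. By compactness, $\mathcal N$ contains sets of arbitrarily small diameter. These meet $Y$ in relatively clopen sets, so $Y$ is zero-dimensional.

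Apply Lemma~\ref{fill} to a component of $O$ that meets $Y$. A subsequence of the resulting simply connected domains increases to $\C$, and their boundaries lie in $X$. So $Y\cup\{\infty\}$ is also zero-dimensional at infinity, which proves (d). The complement in the plane of a zero-dimensional set is connected \cite[Theorem IV.4]{HW}. Hence $X$ is a spider's web.

Finally, when $X=F(f)\cup A(f)$, we argue as in \cite{Lip}. Since $A(f)$ is an $F_\sigma$ set, $Y\cup\{\infty\}$ is a $G_\delta$ subset of $J(f)\cup\{\infty\}$. Both it and its complement are dense in $J(f)\cup\{\infty\}$, so it is nowhere locally compact. By the Alexandroff--Urysohn theorem \cite[Theorem 1.9.8]{vM}, a non-empty, separable, completely metrisable, zero-dimensional, nowhere locally compact space is homeomorphic to the irrationals. This proves (e).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disjoint}]
A disjoint-type function satisfies (H) and has no escaping singular values. Its only Fatou component is completely invariant, and hence unbounded. So Theorem~\ref{main} applies, and (a) holds.
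\end{proof}

\section{Spiders' webs}\label{webs}
We use the fact that $I(f)$, or $A(f)$, is a spider's web if and only if it separates some point of $J(f)$ from infinity \cite[Theorem 1.5]{Six}. For the necessity in Theorem~\ref{web}, we show that critical points of very high degree act like an asymptotic value, an idea that also appears in \cite{BFR}.

\begin{lemma}\label{loop}
Suppose that $f\in\Bf$ has finitely many singular values, but does not have moderate criticality. Then there is $v\in S(f)$ with the following property, where $B:=\{|w-v|<\epsilon\}$. For every bounded domain $G$ that meets $J(f)$, there are $n\ge1$ and a bounded domain $G'\ni v$ such that $\partial G'\subset f^n(\partial G)\cap\ol B$.
\end{lemma}
\begin{proof}
Choose $v$ for which the degree bound fails for every $\ell$. By Jensen's formula, $f$ takes the value $v$ at most $M^2(s)$ times in $D_s$, for large $s$. Since $M\le\exp^{2q}$, it follows that for every $j$ there are arbitrarily large $r$ such that some component $V$ of $f^{-1}(B)$ meets $\ol D_r$ and is not contained in $D_{M^j(r)}$.

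Let $G_n$, $R$ and $c$ be as in Lemma~\ref{fill}, and put $R_n:=M^n(R)$. By the above, there are arbitrarily large $m$ such that some component $V$ meets $\ol D_{R_m}$ and is not contained in $D_{R_{m+2c+3}}$. This component contains at most one preimage $\zeta$ of $v$. The boundaries of $G_{m+c+1}$ and $G_{m+2c+2}$ are disjoint, so one of them, say $\partial G_n$, avoids $\zeta$. Note that
\[
D_{R_{m+1}}\subset G_n\subset D_{R_{m+2c+2}}.
\]

We claim that, if $m$ is large, then each $u\in\partial B$ has a preimage in $\partial V\cap G_n$ and, when $V$ is bounded, another in $\partial V\setminus\ol G_n$. Let $V'\supset V$ be the component of $f^{-1}(2B)$, and fix $a$ with $f(a)\notin2B$. Each point of $\partial V$ is joined to a preimage of $u$ by an arc of $\partial V$ that covers $\partial B$ at most once. Its hyperbolic length in $V'$ is at most that of $\partial B$ in $2B\setminus\{v\}$. By Lemma~\ref{koebe}(a), $|z-a|$ changes by at most a constant factor along such an arc. Now $\partial V$ meets $\ol D_{R_m}$, and if $V$ is bounded then $\partial V$ also has a point of modulus at least $R_{m+2c+3}$. Since $R_{k+1}/R_k\to\infty$, the claim follows.

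The compact set $\Gamma:=f(\partial G_n\cap\ol V)$ lies in $\ol B\setminus\{v\}$. Suppose that it does not separate $v$ from infinity. Then an arc in $\ol B\setminus\Gamma$ joins some $u\in\partial B$ to $v$. Its lifts from the preimages of $u$ in $\partial V$ avoid $\partial G_n$. If $V$ is bounded, they all end at $\zeta$; otherwise they all tend to infinity. Either conclusion contradicts the claim. So the component $G'$ of $\C\setminus\Gamma$ containing $v$ is bounded, and $\partial G'\subset\Gamma\subset f^{n+1}(\partial G)\cap\ol B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{web}]
Let $X$ be $I(f)$ or $A(f)$, as appropriate. Suppose that $f$ has moderate criticality. By Theorem~\ref{rays}, we can join the singular values to infinity by curves in $X$; let $K$ be their union. Apply Proposition~\ref{sep} in case (M), with $r_0$ so large that $D_{r_0}$ contains a repelling periodic point. This point lies in a component of $O$, which is bounded and has its boundary in $X$. Hence $X$ is a spider's web.

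Conversely, suppose that $f$ does not have moderate criticality, and let $G$ be any bounded domain that meets $J(f)$. Since $S(f)\subset J(f)$, we can apply Lemma~\ref{loop} repeatedly. We obtain non-empty compact sets $\Gamma_0=\partial G$ and $\Gamma_k\subset\ol B$, for $k\ge1$, such that $\Gamma_{k+1}\subset f^{n_k}(\Gamma_k)$ with $n_k\ge1$. By compactness, the orbit of some point of $\partial G$ visits $\ol B$ infinitely often. So $\partial G\not\subset I(f)$, and $X$ is not a spider's web.
\end{proof}

\section{Two examples}\label{examples}
\subsection{Infinite order}
Curves of escaping points that avoid $A(f)$ were first constructed in \cite{RRS}. Here is an explicit example of disjoint type. The function
\[
f(z):=-\tfrac1{50}\exp(e^z-z)
\]
has singular values $0$ and $-e/50$, and maps $\ol\D$ into $\D$. So it is of disjoint type. For $x\ge10$ we have $-e^x\le f(-x)\le-2x$. Hence $-x$ escapes, and $|f^n(-x)|\le\exp^n(x)$. On the other hand, $M(r)\ge\exp(e^r/2)$ for large $r$, so $M^n(R)\ge\exp^{2n}(1)$ for large $R$. Thus $(-\infty,-10]\subset J(f)\setminus A(f)$. So the assumption $f\in\Bf$ cannot be omitted from the second part of Theorem~\ref{disjoint}.

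\subsection{Failure of moderate criticality}
We use the method of MacLane and Vinberg; see \cite[\S5]{BFR} and \cite{EY}. For integers $0<n_1<n_2<\cdots$, let
\[
\mathcal D:=\{\im w>0\}\setminus\bigcup_{j\ge1}\{x+i\pi n_j:x\le0\}.
\]
Let $\varphi$ map the upper half-plane conformally onto $\mathcal D$, taking $(0,\infty)$ increasingly onto $\mathbb R$, with $|\varphi^{-1}(1+i)|=1$. By reflection, $g:=\exp\varphi$ extends to an entire function. It belongs to the Laguerre--P\'olya class, and so has finite order. Its singular values are $0$ and $\pm1$, and it has no asymptotic values. The channel between the heights $\pi n_j$ and $\pi n_{j+1}$ corresponds to a component $V_j$ of $g^{-1}(D_{1/2})$, of degree $n_{j+1}-n_j$.

The hyperbolic distance in $\mathcal D$ from $1+i$ to $-1+i\pi(n_j+\frac12)$ is bounded in terms of $n_j$ alone. So $V_j$ meets $\ol D_{r_j}$, for some $r_j\ge j$ that depends only on $j$ and $n_j$. Choose inductively $n_{j+1}>n_j+\exp^j(r_j)$. Then $f:=g+b$ does not have moderate criticality, for any constant $b$.

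Applying Lemma~\ref{expand} to real segments gives $g(x)\ge\exp(x^{1/13})$ for large $x>0$. So, for large $b>0$, the orbits of the singular values $b$ and $b\pm1$ under $f$ grow like iterated exponentials, and hence lie in $A(f)$ \cite[Proposition 2.3]{Rem}. By Theorem~\ref{web}, neither $I(f)$ nor $A(f)$ is a spider's web. In particular, the bound on local degrees cannot be omitted from Theorem~\ref{main}.

\end{document}
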